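\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\0}{\mathbf{0}}

\title{Indexing Elastic Founder Graphs by Where Their Labels End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elastic founder graphs (EFGs) represent a multiple sequence alignment together with recombinations of its rows.
Rizzo, Equi, Norri, and M\"akinen (Theoretical Computer Science, 2024) proved that a semi-repeat-free EFG has an index of size linear in its edge labels that answers pattern matching queries in linear time.
We give a short proof of this theorem.
Several node labels can start at one position of a pattern, but at most one can end there.
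A query therefore needs one bit per position, and a single loop computes these bits.
The proof uses only that no node label is a suffix of another, so the same bounds hold for every labeled graph with this property, even one with cycles.
\\[1ex]\textbf{Keywords} pattern matching, labeled graph, founder graph, suffix tree, suffix-free set
\end{abstract}

\section{Introduction}

A pangenome is often stored as a labeled graph, and a basic step in mapping a read to it is to decide whether a string $Q$ is spelled along some path.
On general graphs, no index built in polynomial time can do this in strongly subquadratic time, unless the Strong Exponential Time Hypothesis fails~\cite{EMT21}.
Fast indexes thus have to rely on some structure of the graph.

M\"akinen et al.~\cite{MCENT20} and Equi et al.~\cite{Equi23} found such structure in graphs obtained by cutting a multiple sequence alignment into blocks.
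These \emph{elastic founder graphs} (EFGs) are called \emph{semi-repeat-free} if each node label occurs only from the left boundary of its own block.
Equi et al.\ obtained $O(|Q|)$-time queries on semi-repeat-free EFGs by indexing all paths of three nodes.
This takes $O(NH^2)$ words, where $N$ is the total length of the node labels and $H$ is the size of the largest block.
Rizzo et al.~\cite{RENM24} then showed that the edges suffice, which brings the space down to $O(NH)$ words.
Their result, recalled as Theorem~\ref{thm:efg}, is the subject of this paper.
See also~\cite{Survey25} for a survey and~\cite{RCM25} for an application to read alignment.

The proof of Rizzo et al.\ searches $Q$ backward and then backtracks to a block boundary.
Several labels, each a prefix of the next, may start at that boundary.
These candidates are recovered from label lengths written in unary and are compared with the results of a forward search.
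Matches on three nodes and matches on four or more nodes have separate procedures, supported by two lemmas that synchronize a match with the blocks.

We avoid these steps by looking at where labels \emph{end}.
\begin{itemize}
\item In Section~\ref{sub:end} we observe that at most one node label ends at each position of $Q$. The search needs nothing else from the semi-repeat-free property.
\item In Section~\ref{sub:index} we write each edge in four ways in one text, so that every question the search asks about the graph is a substring test.
\item In Section~\ref{sub:search} we give the search, which is one loop over $Q$. It proves Theorem~\ref{thm:efg} and its extension to all graphs with suffix-free labels (Theorem~\ref{thm:general}).
\end{itemize}

The ingredients have earlier sources.
Extending matched prefixes of the pattern from node to node is the classical method for labeled graphs~\cite{ALL00}.
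The closest earlier work is the hypertext index of Thachuk~\cite{Tha13}, which finds the node labels contained in the pattern and chains them by dynamic programming; he also notes that the search benefits when few labels share a prefix.
Our loop follows this scheme.
His index is succinct and handles edges with orthogonal range queries, whereas we spend space linear in the edge labels to get constant-time tests.
An Aho--Corasick automaton of the node labels, together with a text of the edge labels, was used for the smaller class of repeat-free founder graphs in~\cite{MCENT20,Equi23}, where a single label occurrence is extended in both directions.
That semi-repeat-free labels cannot be proper suffixes of one another was remarked in~\cite{RCM24}.
Our contribution is to show that this remark is enough for the whole theorem.

\section{Definitions}

\paragraph{Strings}
The alphabet is $\Sigma=[1..\sigma]$.
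We write $T[x..y]$ for the substring of $T$ from position $x$ to position $y$, and $T^{-1}$ for the reverse of $T$.
A string \emph{occurs} in $T$ if it is a substring of $T$.
Every string is a prefix and a suffix of itself.

\paragraph{Labeled graphs}
A \emph{labeled graph} $G=(V,E,\ell)$ is a directed graph with a labeling $\ell\colon V\to\Sigma^+$.
A \emph{path} is a sequence $w_1\cdots w_k$ of $k\ge1$ nodes, not necessarily distinct, in which each node has an edge to the next.
Its label is $\ell(w_1)\cdots\ell(w_k)$.
A pattern $Q\in\Sigma^+$ \emph{occurs in $G$} if it occurs in the label of some path.
We measure $G$ by
\[
N=\sum_{v\in V}|\ell(v)|
\qquad\text{and}\qquad
M=N+\sum_{(u,v)\in E}\bigl(|\ell(u)|+|\ell(v)|\bigr),
\]
and we call the last sum the \emph{total edge label length}.

\paragraph{Model of computation}
As in~\cite{RENM24}, we work in the word RAM and assume that the alphabet is no larger than the indexed text, that is, $\sigma=O(M)$.

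\paragraph{Elastic founder graphs}
Cut the columns of a multiple sequence alignment into consecutive segments, so that no row consists only of gaps within a segment.
Each segment gives a \emph{block}, with one node for each distinct string that a row spells in the segment after its gaps are removed.
Two nodes of consecutive blocks are joined, from left to right, if some row spells both.
The result is an \emph{elastic founder graph}, and its \emph{height} $H$ is the largest number of nodes in a block.

\begin{definition}[\cite{Equi23,RENM24}]
An EFG is \emph{semi-repeat-free} if, for every node $v$, each occurrence of $\ell(v)$ in the label of a path starts at the first character of a node in the block of $v$.
\end{definition}

\paragraph{Basic tools}
We use three standard data structures.
For input strings of total length at most $n$ over an alphabet of size $O(n)$, each takes $O(n\log n)$ bits and can be built deterministically in $O(n\log n)$ time.

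A \emph{static dictionary}~\cite{FKS84,HMP01} stores up to $n$ keys with their values, all of $O(\log n)$ bits, and answers a lookup in constant worst-case time.
It holds the child pointers of the next two structures; for a constant alphabet, arrays would do.

The \emph{suffix tree}~\cite{Far97} of a text $T$ has a position, called the \emph{locus}, for each string that occurs in $T$.
Given the locus of $X$ and a character $c$, one \emph{step} finds the locus of $Xc$, or reports that $Xc$ does not occur in $T$, in constant time.

The \emph{Aho--Corasick automaton}~\cite{AC75} of a set of strings reads a pattern $Q$ in $O(|Q|)$ time.
For each position $j$, it reports the longest string of the set that is a suffix of $Q[1..j]$, if there is one.

\section{Indexing semi-repeat-free EFGs}

We prove the following result, using only the tools above.

\begin{theorem}[{Rizzo et al.~\cite[Theorem 2]{RENM24}}]\label{thm:efg}
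For every semi-repeat-free EFG $G$, one can build in polynomial time an index that decides in $O(|Q|)$ time whether a pattern $Q$ occurs in $G$.
The index takes $O(M\log M)$ bits, and $M=O(NH)$.
If $G$ has at least two blocks, then $M$ is at most twice the total edge label length.
\end{theorem}

\subsection{At most one label ends at each position}\label{sub:end}

Call a labeled graph \emph{suffix-free} if $\ell(u)$ is a suffix of $\ell(v)$ only when $u=v$.

\begin{observation}\label{obs:suffixfree}
Every semi-repeat-free EFG is suffix-free.
\end{observation}
\begin{proof}
Let $\ell(u)$ be a suffix of $\ell(v)$.
This is an occurrence of $\ell(u)$ in the one-node path $v$, so it starts at the first character of $v$, and $v$ is in the block of $u$.
Hence $\ell(u)=\ell(v)$, and $u=v$ because the labels within a block are distinct.
\end{proof}

From now on, let $G$ be any suffix-free labeled graph and let $Q$ be a pattern of length $q$.
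Of any two suffixes of $Q[1..j]$, one is a suffix of the other.
So \emph{there is at most one node whose label is a suffix of $Q[1..j]$}.
We denote this node by $v_j$ when it exists.

\subsection{Each edge is written in four ways}\label{sub:index}

Add to the alphabet a separator $\0$ and a new character $\#_v$ for each node $v$, the \emph{name} of $v$.
The text $D$ lists every node label once and every edge four times, with each endpoint either spelled out or named:
\[
D=\prod_{v\in V}\ell(v)\,\0\;\cdot\prod_{(u,v)\in E}
\Bigl(\ell(u)\ell(v)\,\0\;\;\ell(u)\#_v\,\0\;\;\#_u\ell(v)\,\0\;\;\#_u\#_v\,\0\Bigr).
\]
Since labels are non-empty, $|D|\le 6M$.
A string without $\0$ can occur in $D$ only within one of the listed pieces, which gives the following.

\begin{observation}\label{obs:tests}
For all $X\in\Sigma^+$ and $u,v\in V$:
\begin{enumerate}
\item[(a)] $X$ occurs in $D$ if and only if $X$ occurs in the label of a path of at most two nodes;
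\item[(b)] $X\#_v$ occurs in $D$ if and only if $X$ is a suffix of the label of an in-neighbor of $v$;
\item[(c)] $\#_uX$ occurs in $D$ if and only if $X$ is a prefix of the label of an out-neighbor of $u$;
\item[(d)] $\#_u\#_v$ occurs in $D$ if and only if $(u,v)\in E$.
\end{enumerate}
\end{observation}

The index consists of the suffix trees of $D$ and $D^{-1}$ and the Aho--Corasick automaton of the node labels, with each label stored along with its node and its length.

\subsection{One loop finds a match}\label{sub:search}

Algorithm~\ref{alg:search} marks position $j$ when it has matched $Q[1..j]$ up to the end of a node.
That node can only be $v_j$, so a mark needs no further information.

\begin{algorithm}[ht]
\KwIn{Pattern $Q[1..q]$, with all positions unmarked}
\KwOut{Whether $Q$ occurs in $G$}
\lIf{$Q$ occurs in $D$}{\Return true}\label{line:short}
\For{$j\gets1$ \KwTo $q-1$ such that $v_j$ exists and $|\ell(v_j)|<j$}{
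  $i\gets j-|\ell(v_j)|$\;
  \If{$Q[1..i]\,\#_{v_j}$ occurs in $D$, or ($i$ is marked and $\#_{v_i}\#_{v_j}$ occurs in $D$)}{
    mark $j$\;
    \lIf{$\#_{v_j}\,Q[j+1..q]$ occurs in $D$}{\Return true}\label{line:long}
  }
}
\Return false\;
\caption{Pattern matching in a suffix-free graph.}\label{alg:search}
\end{algorithm}

For example, take the semi-repeat-free EFG formed by the two paths
$\mathtt{CC}\to\mathtt{AC}\to\mathtt{GTT}$ and $\mathtt{GG}\to\mathtt{ACG}\to\mathtt{TA}$.
In both $\mathtt{GACGT}$ and $\mathtt{CACGTA}$, the labels $\mathtt{AC}$ and $\mathtt{ACG}$ start at position~2.
They end at positions 3 and 4, so different iterations handle them.
For $\mathtt{GACGT}$, only position 4 is marked, and the algorithm accepts because $\#_{\mathtt{ACG}}\mathtt{T}$ occurs in $D$.
For $\mathtt{CACGTA}$, only position 3 is marked, and the algorithm rejects because $\#_{\mathtt{AC}}\mathtt{GTA}$ does not occur in $D$.

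\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:search} returns true if and only if $Q$ occurs in $G$.
\end{lemma}
\begin{proof}
We refer to the items of Observation~\ref{obs:tests} by their letters.

($\Rightarrow$)
We show by induction that if $j$ is marked, then $Q[1..j]$ is a suffix of the label of a path ending in $v_j$.
We have $Q[1..j]=Q[1..i]\,\ell(v_j)$, where $1\le i<j$.
If $Q[1..i]\,\#_{v_j}$ occurs in $D$, then (b) gives such a path of two nodes.
Otherwise $i$ is marked and $(v_i,v_j)\in E$ by (d), so we append $v_j$ to the path for $i$.
Now if the algorithm accepts in line~\ref{line:long}, then by (c) one more node extends the path for $j$ to a path whose label contains $Q$.
If it accepts in line~\ref{line:short}, then $Q$ occurs in $G$ by (a).

($\Leftarrow$)
Among the paths whose label contains $Q$, let $w_1\cdots w_k$ have the fewest nodes.
If $k\le2$, then line~\ref{line:short} accepts by (a).
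Otherwise, by minimality,
\[
Q=X\,\ell(w_2)\cdots\ell(w_{k-1})\,Y,
\]
where $X$ is a non-empty suffix of $\ell(w_1)$ and $Y$ is a non-empty prefix of $\ell(w_k)$.
Let $j_1=|X|$, and let $j_t=j_{t-1}+|\ell(w_t)|$ for $2\le t\le k-1$.
For each such $t$, label $\ell(w_t)$ is a suffix of $Q[1..j_t]$, so $v_{j_t}=w_t$ by uniqueness.
As $j_{t-1}\ge1$ and $j_t<q$, the loop has an iteration $j=j_t$, and in it $i=j_{t-1}$.
Thus, unless it accepts earlier, the algorithm marks $j_2$ by (b), marks $j_3,\dots,j_{k-1}$ in turn by (d), and accepts at $j_{k-1}$ by (c).
\end{proof}

\begin{theorem}\label{thm:general}
For every suffix-free labeled graph $G$, one can build in deterministic $O(M\log M)$ time an index of $O(M\log M)$ bits that decides in $O(|Q|)$ worst-case time whether a pattern $Q$ occurs in $G$.
\end{theorem}
\begin{proof}
The three structures of the index are built on strings of total length $O(M)$ over an alphabet of size $\sigma+|V|+1=O(M)$.
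This gives the space and the construction time.
By Lemma~\ref{lem:correct}, it remains to run Algorithm~\ref{alg:search} in $O(q)$ time.

Read $Q$ with the automaton to find all nodes $v_j$.
Descend with $Q$ in the suffix tree of $D$ as far as possible, saving the locus of each prefix reached; this also decides line~\ref{line:short}.
Do the same with $Q^{-1}$ in the suffix tree of $D^{-1}$.
These three scans take $O(q)$ time.

Each test in the loop now takes constant time.
For $Q[1..i]\,\#_{v_j}$, take one step from the saved locus of $Q[1..i]$.
For $\#_{v_j}Q[j+1..q]$, take one step from the saved locus of $Q[j+1..q]^{-1}$ in the tree of $D^{-1}$.
In both cases, the test fails if the descent did not reach that locus.
For $\#_{v_i}\#_{v_j}$, take two steps from the root of the tree of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efg}]
By Observation~\ref{obs:suffixfree}, Theorem~\ref{thm:general} applies to $G$.
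A node has at most $H$ in-neighbors and at most $H$ out-neighbors, so $M\le(2H+1)N$.
If there are at least two blocks, then every node lies on an edge, since the row that spells it also spells a node of an adjacent block.
In that case $N$ is at most the total edge label length, and $M$ is at most twice that length.
\end{proof}

\section{Discussion}

We proved the indexing theorem of Rizzo et al.\ with its original space and query bounds.
The search never locates a block, and it treats all matches on three or more nodes alike.
The segmentation algorithms and the path listing index of~\cite{RENM24} are separate results, which we have not addressed.

Theorem~\ref{thm:general} covers more graphs than Theorem~\ref{thm:efg}.
It allows cycles, and reversing the edges, the labels, and the pattern shows that prefix-free labels work as well.
Its hypothesis is weaker even among EFGs: the graph $\mathtt{AA}\to\mathtt{AC}$ is suffix-free, but it is not semi-repeat-free, because $\mathtt{AA}$ also occurs at position 2 of $\mathtt{AAAC}$.

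This leaves two questions.
First, how fast can one compute an optimal segmentation of an alignment when the resulting EFG only has to be suffix-free?
Second, the index still repeats a label for each edge incident to its node.
Can $O(|Q|)$-time queries be supported in $O(N+|E|)$ words?

\end{document}
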